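\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{IL}{Isotopy Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Finite topological type of an open manifold whose model surface
has finite total curvature: a proof without triangle comparison\footnote{
Mathematics Subject Classification (2020)\,:\,53C20, 53C21, 53C22.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanaka and Kondo proved that a complete open manifold has finite topological type
if its radial curvature is bounded from below by that of a model surface of revolution
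with finite total curvature less than $2\pi$.
We give a short proof of their theorem, based on one differential inequality for the
distance between a ray and a geodesic stopped at a critical point.
No comparison theorem of Toponogov type is used.
The proof also covers total curvature equal to $2\pi$, with no assumption on the
cut loci of the model.
\end{abstract}

\section{Introduction}

In the articles \cite{KT} and \cite{TK}, Kondo and Tanaka showed that the total curvature
of a model surface controls the topology of the open manifolds compared with it.
Our purpose is to obtain their finiteness theorems directly from the variation formulas
for arc length. We begin with the definitions.

A \emph{non-compact model surface of revolution} is the plane
$\wt M=(\R^2,dt^2+f(t)^2d\theta^2)$, where $f$ is smooth and positive on $(0,\infty)$
and extends to a smooth odd function with $f'(0)=1$.
Its Gauss curvature at distance $t$ from the origin is $G(t)=-f''(t)/f(t)$, and its area
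element is $f\,dt\,d\theta$. Hence its total curvature $c(\wt M)=\int_{\wt M}G\,d\wt M$
exists and is finite exactly when
\begin{equation}\label{L}
L:=1+\int_0^\infty|f''(t)|\,dt<\infty .
\end{equation}
In that case $c(\wt M)=2\pi(1-\lim_{t\to\infty}f'(t))\le2\pi$, an instance of
Cohn-Vossen's inequality \cite{CV}.

Throughout, $(M,p)$ is a connected, complete, non-compact Riemannian manifold with a base
point, and geodesics have unit speed. Its \emph{radial curvature is bounded from below by
that of $\wt M$} if, for each minimal geodesic $\mu$ with $\mu(0)=p$, every tangent plane
containing $\mu'(t)$ has sectional curvature at least $G(t)$.
We say that $M$ has \emph{finite topological type} if it is homeomorphic to the interior
of a compact manifold with boundary.

Gromov \cite{G} used critical points of the distance function to prove finiteness of
topological type under non-negative sectional curvature.
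Abresch \cite{A} treated asymptotically non-negative curvature, and Machigashira \cite{M}
studied non-negative radial curvature, each by extending Toponogov's theorem.
For general models the following two results are known.

\begin{theorem}[{\cite[Theorem 2.2]{KT}}]\label{thmKT}
Suppose that the radial curvature of $(M,p)$ is bounded from below by that of $\wt M$.
If $c(\wt M)$ is finite and some sector $\{0<\theta<\delta_0\}$ of $\wt M$, where
$0<\delta_0\le\pi$, contains no pair of cut points, then $M$ has finite topological type.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{TK}}]\label{thmTK}
Suppose that the radial curvature of $(M,p)$ is bounded from below by that of $\wt M$.
If $-\infty<c(\wt M)<2\pi$, then $M$ has finite topological type.
\end{theorem}

In \cite{TK}, Theorem \ref{thmTK} is reduced to Theorem \ref{thmKT} by passing to a second
model, of curvature $\min\{G,0\}$, and showing that its total curvature is still finite.
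Theorem \ref{thmKT} in turn depends on the generalized Toponogov theorem developed in
\cite[Section 4]{KT}, an angle lemma of Cohn-Vossen, and the Gauss--Bonnet theorem.
The later article \cite{KS} quotes Theorem \ref{thmTK}, and the recent article \cite{HK}
works with the same Toponogov theorem. We know of no earlier proof that avoids triangle
comparison.

In this article we will prove the following statement, which contains both theorems,
without any of these tools.

\begin{theorem}\label{main}
Suppose that the radial curvature of $(M,p)$ is bounded from below by that of a
non-compact model surface of revolution $\wt M$.
If $c(\wt M)$ is finite, then $M$ has finite topological type.
\end{theorem}

\noindent
To our knowledge, the case $c(\wt M)=2\pi$ was known only under additional assumptions.

The idea is to let one point run along a ray, while a second point runs along a minimal
geodesic to a critical point and stays there. Let $\ell(t)$ be their distance at time $t$.
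As long as $\ell/f<1/(2L)$, this ratio grows by a factor of at most $e^3$ in total;
criticality is what keeps the estimate valid after the second point has stopped.
But the first point escapes, so the ratio does reach $1/(2L)$.
Hence the initial directions cannot be close.

\begin{remark}
The sources of the method are as follows.
Lemma \ref{hess} is a form of the classical Hessian comparison theorem \cite{GW}, carried
across the cut locus by upper barriers in the manner of Calabi \cite{Ca}.
Hebda and Ikeda \cite{HI} use a comparison of this kind as the hypothesis of a triangle
theorem. Estimating the distance between gradient curves of a concave or semiconcave
function is a technique of Sharafutdinov \cite{S} and of Perelman and Petrunin
(see \cite{P}); compare also Kasue's study of distance spheres \cite{K}.
Our two curves are reparametrized gradient curves of such a function, although we need no
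result of that theory. The final passage to a limit ray is as in \cite{KT}.
What we add is the estimate on the scale $f(t)$ in Lemma \ref{osc} and its application to
the stopped geodesic in Lemma \ref{key}.
\end{remark}

Tanaka and Kondo also showed that the curvature of the models in Theorem \ref{thmTK} need
not be bounded from below. For completeness we include a short proof of this in
Section \ref{sec:model}, which is independent of Section \ref{sec:proof}.

\begin{theorem}[{\cite[Theorem 1.4]{TK}}]\label{model}
Assume that $-\infty<c(\wt M)<2\pi$, and let $\ve>0$. Then there is a non-compact model
surface of revolution $\wt M_\ve$ with $|c(\wt M_\ve)-c(\wt M)|<\ve$ whose curvature
$G_\ve$ satisfies
\[
G_\ve\le G,\qquad \|G_\ve-G\|_{L^2(0,\infty)}<\ve,\qquad
\liminf_{t\to\infty}G_\ve(t)=-\infty .
\]
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $(M,p)$ and $\wt M$ be as in Theorem \ref{main}, and set $r:=d(p,\cdot)$.
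For $x\ne p$, let $D_x\subset T_xM$ be the set of terminal velocities of the minimal
geodesics from $p$ to $x$. A point $q\ne p$ is \emph{critical}, in the sense of Grove and
Shiohama, if for every $\xi\in T_qM$ there is $u\in D_q$ with $\ip{u}{\xi}\le0$.
Apart from the variation formulas, we quote only the following standard fact, which
involves no curvature assumption.

\begin{IL}[\cite{GS}, \cite{G}; see also \cite{Ch}]
If the critical points of the distance function from a point of a connected complete
Riemannian manifold form a bounded set, then the manifold has finite topological type.
\end{IL}

\begin{lemma}\label{hess}
Let $\sigma:[0,\ell]\lra M\setminus\{p\}$ be a geodesic from $x$ to $y$, with $\ell>0$.
Then, for all $u\in D_x$ and $v\in D_y$,
\[
f(r(y))\ip{v}{\sigma'(\ell)}-f(r(x))\ip{u}{\sigma'(0)}
\le\ell\,\max_{[0,\ell]}\,(f'\circ r\circ\sigma).
\]
\end{lemma}

\begin{proof}
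Take any $\Lambda>\max(f'\circ r\circ\sigma)$, and set
\[
F(t):=\int_0^tf,\qquad h(s):=F(r(\sigma(s)))-\Lambda s^2/2 .
\]
Fix $s_0\in[0,\ell]$ and any minimal geodesic $\mu:[0,\rho]\lra M$ from $p$ to
$\sigma(s_0)$. Let $E$ be the parallel field along $\mu$ with $E(\rho)=\sigma'(s_0)$, and
put $a:=\ip{\mu'(\rho)}{\sigma'(s_0)}$. The curve
\[
t\longmapsto\exp_{\mu(t)}\Big((s-s_0)\frac{f(t)}{f(\rho)}E(t)\Big),\qquad 0\le t\le\rho,
\]
joins $p$ to $\sigma(s)$. Its length $\lambda(s)$ is smooth near $s_0$, and
$\lambda(s)\ge r(\sigma(s))$ with equality at $s_0$.
The transversal curves of this variation are geodesics, so the variation formulas and the
curvature bound give $\lambda'(s_0)=a$ and
\[
\lambda''(s_0)\le\frac{1-a^2}{f(\rho)^2}\int_0^\rho\big((f')^2-Gf^2\big)\,dt
=(1-a^2)\frac{f'(\rho)}{f(\rho)} .
\]
Here we used $(f')^2-Gf^2=(ff')'$. Since $F$ is increasing, the function
$\varphi(s):=F(\lambda(s))-\Lambda s^2/2$ touches $h$ from above at $s_0$, and
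\[
\varphi'(s_0)=f(\rho)a-\Lambda s_0,\qquad \varphi''(s_0)\le f'(\rho)-\Lambda<0 .
\]
Thus the difference of $h$ and an affine function never has an interior local minimum,
and so $h$ is concave. Choosing $\mu$ with terminal velocity $v$ for $s_0=\ell$, and with
terminal velocity $u$ for $s_0=0$, we obtain for the one-sided derivatives of $h$
\[
f(r(y))\ip{v}{\sigma'(\ell)}-\Lambda\ell\le h'_-(\ell)\le h'_+(0)
\le f(r(x))\ip{u}{\sigma'(0)} .
\]
Now let $\Lambda$ decrease to $\max(f'\circ r\circ\sigma)$.
\end{proof}

By (\ref{L}) we have $|f'|\le L$. Hence the function
\[
w(t):=\frac{f(t)}{2L}
\]
is $\frac12$-Lipschitz, and $w(t)\le t/2$. For $t>0$ we set
\[
I_t:=[t-w(t),\,t+w(t)]\subset(0,\infty),\qquad
\beta(t):=\frac1{f(t)}\int_{I_t}|f''(s)|\,ds .
\]

\begin{lemma}\label{osc}
$\displaystyle\int_0^\infty\beta(t)\,dt\le3$.
\end{lemma}

\begin{proof}
If $s\in I_t$, then $|w(s)-w(t)|\le w(t)/2$. This gives $|s-t|\le w(t)\le2w(s)$ and
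$f(s)\le\frac32f(t)$. So, for fixed $s$, the set $\{t\mid s\in I_t\}$ has measure at most
$4w(s)$, and Fubini's theorem yields
\[
\int_0^\infty\beta(t)\,dt\le\int_0^\infty4w(s)\,\frac{3}{2f(s)}\,|f''(s)|\,ds
=\frac3L\int_0^\infty|f''(s)|\,ds\le3 .\qedhere
\]
\end{proof}

\begin{lemma}[Key Lemma]\label{key}
Let $\gamma$ be a ray from $p$, and let $\alpha:[0,R]\lra M$ be a minimal geodesic from $p$
to a critical point $q$. Then
\[
\delta:=|\alpha'(0)-\gamma'(0)|\ge\frac1{2e^3L}.
\]
\end{lemma}

\begin{proof}
We may assume that $\delta<1/(2L)$. Extend $\alpha$ by $\alpha(t):=q$ for $t\ge R$, and
consider the Lipschitz function $\ell(t):=d(\alpha(t),\gamma(t))$.
As $t\downarrow0$ we have $\ell(t)/f(t)\to\delta$, so $\ell(t)<w(t)$ for small $t>0$.
For $t>2R$, on the other hand, $\ell(t)\ge t-R>t/2\ge w(t)$.
Hence there is a first $T>0$ with $\ell(T)=w(T)$. We claim that
\begin{equation}\label{ode}
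\Big(\frac{\ell}{f}\Big)'\le\beta\,\frac{\ell}{f}
\end{equation}
at every $t\in(0,T)\setminus\{R\}$ where $\ell$ is differentiable.

If $\ell(t)=0$, then $t$ is a minimum point of $\ell$ and both sides vanish.
Otherwise let $\sigma$ be a minimal geodesic from $\alpha(t)$ to $\gamma(t)$, with initial
velocity $\xi$ and terminal velocity $\zeta$. The length of a smooth variation of $\sigma$
whose endpoints follow $\alpha$ and $\gamma$ touches $\ell$ from above at $t$.
So the first variation formula gives
\begin{equation}\label{first}
\ell'(t)=\ip{\gamma'(t)}{\zeta}-\ip{\alpha'(t)}{\xi}.
\end{equation}
Moreover, there is $u\in D_{\alpha(t)}$ with
\begin{equation}\label{choice}
f(r(\alpha(t)))\ip{u}{\xi}\le f(t)\ip{\alpha'(t)}{\xi}.
\end{equation}
Indeed, for $t<R$ we take $u=\alpha'(t)$. For $t>R$ the right side is zero, and $u$ exists
because $q$ is critical.

Since $r(\gamma(t))=t$ and $\ell(t)<w(t)$, the values of $r\circ\sigma$ lie in $I_t$.
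Therefore $\sigma$ avoids $p$, and $f'\circ r\circ\sigma\le f'(t)+f(t)\beta(t)$.
By (\ref{first}), (\ref{choice}) and Lemma \ref{hess} with $v=\gamma'(t)$,
\[
f(t)\ell'(t)\le f(t)\ip{\gamma'(t)}{\zeta}-f(r(\alpha(t)))\ip{u}{\xi}
\le\ell(t)\big(f'(t)+f(t)\beta(t)\big),
\]
which is (\ref{ode}).

It follows that the locally Lipschitz function $(\ell/f)(t)\exp(-\int_0^t\beta)$ is
non-increasing on $(0,T]$. Its limit at $0$ is $\delta$, so Lemma \ref{osc} gives
\[
\frac1{2L}=\frac{\ell(T)}{f(T)}\le e^3\delta .\qedhere
\]
\end{proof}

\noindent
{\bf The proof of Theorem \ref{main}:}
Suppose that there are critical points $q_i$ with $r(q_i)\to\infty$, and let $\alpha_i$ be
a minimal geodesic from $p$ to $q_i$. A subsequence of $\{\alpha_i'(0)\}$ converges, and
its limit is the initial velocity of a ray. This contradicts Lemma \ref{key}.
Hence the critical points form a bounded set, and the Isotopy Lemma completes the proof.
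\qed

\section{The Construction of a Model with Unbounded Curvature}\label{sec:model}

As in \cite{TK}, we subtract thin, tall bumps from $G$ and estimate the quotient of the two
warping functions. The monotonicity of this quotient allows us to insert all the bumps at
once. Assume that $-\infty<c(\wt M)<2\pi$. Then $f'$ has a positive limit, so
\[
W(t):=f(t)^2\int_t^\infty f(s)^{-2}\,ds
\]
is finite and continuous on $(0,\infty)$.

\begin{lemma}\label{pert}
Let $b\ge0$ be a smooth function on $[0,\infty)$ which vanishes on $[0,1]$ and satisfies
$\eta:=\int_1^\infty(W+f)\,b\,dt\le1/2$. Then the solution of $m''+(G-b)m=0$ with $m(0)=0$
and $m'(0)=1$ satisfies
\[
m\ge f\qquad\text{and}\qquad\int_0^\infty|m''-f''|\,dt\le2L\eta .
\]
\end{lemma}

\begin{proof}
The quotient $y:=m/f$ equals $1$ on $(0,1]$ and satisfies $(f^2y')'=bf^2y$.
Thus $y'\ge0$ as long as $y$ stays positive, and so $y$ is non-decreasing on $(0,\infty)$.
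For $t\ge1$, Fubini's theorem gives
\[
y(t)-1=\int_1^tf(s)^{-2}\Big(\int_1^sbf^2y\Big)ds\le y(t)\int_1^\infty bW\le\eta\,y(t).
\]
Hence $y\le2$ and $0\le y-1\le2\eta$. Since $m''-f''=bfy+(y-1)f''$, we get
$\int_0^\infty|m''-f''|\,dt\le2\eta+2\eta(L-1)=2L\eta$.
\end{proof}

\noindent
{\bf The proof of Theorem \ref{model}:}
For each integer $k\ge2$, choose a smooth $b_k\ge0$ supported in $(k-\frac12,k+\frac12)$,
with maximum $b_k(k)=|G(k)|+k$, and with support so short that
\[
\int_1^\infty\big(b_k^2+(W+f)\,b_k\big)\,dt
<2^{-k}\min\Big\{\frac12,\ \ve^2,\ \frac{\ve}{4\pi L}\Big\}.
\]
Apply Lemma \ref{pert} to $b:=\sum_kb_k$. Since $m\ge f$, with equality on $[0,1]$, the
plane $\wt M_\ve:=(\R^2,dt^2+m(t)^2d\theta^2)$ is a model surface of revolution.
Its curvature $G_\ve=G-b$ satisfies $G_\ve\le G$, $\|G_\ve-G\|_{L^2}<\ve$ and
$G_\ve(k)\le-k$. Finally, its total curvature is finite, and
\[
|c(\wt M_\ve)-c(\wt M)|\le2\pi\int_0^\infty|m''-f''|\,dt\le4\pi L\eta<\ve .
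\]
This proves the theorem. \qed

\end{document}
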